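\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\LP}{\mathtt{LP}}

\title{A Short Proof of Constant-Factor Guarantees\\ for Revenue Management with Consecutive Stays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the revenue management problem in which each request occupies consecutive slots of a single resource. \citet{HW} proved four approximation ratios against the optimal online policy. They cover the accept-or-reject scenario and choice under the basic attraction model (BAM), each with fixed or random request types, and they rest on three policies and two purpose-built couplings. We derive all four from one policy with a short, self-contained analysis. The policy puts the real customer at the head of a queue of Poisson length whose other members are simulated, and Poisson splitting then keeps the resources independent. We recover the ratios $1-1/e$ and $(1-1/e)^2$ for the accept-or-reject scenario. For the BAM-based scenario we obtain $0.316$ with either kind of arrivals, in place of $0.271$ for fixed types and $0.171$ for random types.
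\end{abstract}

\section{Introduction}

In network revenue management, a seller commits limited capacity to requests that arrive one at a time and may each use several units of it. Often these units are adjacent. A rail passenger keeps one seat over successive legs, and a hotel guest keeps one room over successive nights. Every sale then cuts a free interval into pieces, and the seller must anticipate which pieces later customers will want. \citet{HW} showed that a polynomial-time policy can nevertheless earn a constant fraction of the optimal online revenue, however long the stays are. This paper gives a simpler proof of their result.

\subsubsection*{Our Model.}
We keep their model. There are $M$ resources with $N$ slots each, and $T$ periods with independent demand. A period has one possible request type under \emph{Bernoulli arrivals} and several under \emph{general arrivals}. In the \emph{accept-or-reject scenario} the seller picks the resource. In the \emph{BAM-based scenario} the seller displays an assortment and the customer picks.

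\subsubsection*{Theoretical Results.}
Theorem~\ref{thm:main} implies all four approximation theorems of \citet{HW}, with better constants in two of them; see Table~\ref{tbl}. To our knowledge, the ratio $0.316$ is new for general arrivals. For the BAM-based scenario under Bernoulli arrivals, \citet{ZLH} have already reached $1/2$, which we recover in Remark~\ref{rem:half}.

\begin{table}[ht]
\centering\small
\caption{Approximation Ratios against the Online Optimum}\label{tbl}
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Accept-or-reject scenario} & \multicolumn{2}{c}{BAM-based scenario}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
& Bernoulli & General & Bernoulli & General\\
\midrule
\citet{HW} & $1-1/e$ & $(1-1/e)^2$ & $0.271$ & $0.171$\\
\citet{ZLH} & $1-1/e$ & -- & $1/2$ & --\\
This paper & $1-1/e$ & $(1-1/e)^2$ & $0.316$ ($1/2$ in Remark~\ref{rem:half}) & $0.316$\\
\bottomrule
\end{tabular}
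\end{table}

\subsubsection*{Technical Contributions.}
We retain the outline of \citet{HW}. A linear program tracks maximal free intervals, resources propose independently, and some unsold slots are discarded so that the resources stay independent. We change how this outline is carried out.

\paragraph{A Poisson queue in place of the couplings.}
The main obstacle is that all resources face the same customer, so her type and her choice correlate them. Hu and Wu remove the correlation from choice with a Markov chain coupling. For random types, they sort the types by revenue, attenuate each at its own rate, and build a second, two-dimensional coupling. We instead show the assortments to a Poisson number of independent customers, of whom only the first is real. The purchases of different resources are then automatically independent. The only cost is that the queue is empty with probability $1/e$. This step is our main contribution.

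\paragraph{One relaxation and one threshold.}
The queue uses a single property of the choice model: a resource sells best when it is offered alone. That is also all our relaxation records about the model, so it needs no variables for the outside option. A known threshold argument then bounds the revenue. It replaces the division into resources of small and large attraction, the lemma that recombines them, and the numerical tuning.

\subsubsection*{Organization.}
Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} states the model. Section~\ref{sec:warm} treats a single customer as a warm-up. Section~\ref{sec:policy} gives the policy and proves the theorem.

\section{Literature Review}\label{sec:lit}
Our ingredients come from three lines of research.

\subsubsection*{Network Revenue Management.}
\citet{RSTB} and \citet{ZLWW} describe a resource by its maximal free intervals. The flow relaxation over these intervals and the virtual resource status are due to \citet{HW}. The closest later work is \citet{ZLH}, who treat Markov chain choice and multiple copies of each product, under Bernoulli arrivals only. Their relaxation has our constraint \eqref{eq:online}, and their Markov chain policy, like ours, serves a customer with probability $1-1/e$. They construct their coupling from Hall-type conditions and a decomposition of a polymatroid into priority rules. The queue needs neither, and it also handles random types.

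\subsubsection*{Online Matching and Contention Resolution.}
For online matching, the online benchmark was studied by \citet{PPSW}. Independent proposals come from \citet{BDM}, and discarding from \citet{BDPSW}. Our queue is related to the fair $1-1/e$ contention resolution rule of \citet{FV}, and to the use of Poisson variables in contention resolution by \citet{BZ}. We use the Poisson idea in the opposite direction: starting from one real purchase, we build an independent family that contains it.

\subsubsection*{Assortments with Random Availability.}
The second part of Lemma~\ref{lem:one} is not new. It is the threshold proof of the prophet inequality \citep{SC,KW}, which \citet{GB} brought to logit choice. \citet{AE} bound the correlation gap of the optimal logit revenue by two, and \citet{EH} prove a threshold guarantee of $1/2$ that covers our setting. We include a full proof, which takes a few lines.

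\section{Model}\label{sec:model}
The resources are $\M=\{1,\dots,M\}$, and each starts with the slots $\N=\{1,\dots,N\}$ free. Period $t\in\{1,\dots,T\}$ has a finite set $\K_t$ of request types, and we take these sets to be disjoint. Independently of other periods, a request of type $k\in\K_t$ arrives with known probability $p_k>0$. Nobody arrives with the remaining probability $1-\sum_{k\in\K_t}p_k\ge0$. Arrivals are Bernoulli if $|\K_t|=1$ for all $t$. Type $k$ asks for a nonempty interval $D_k\subseteq\N$ and pays $w_{kj}\ge0$ to receive it on resource $j$. A resource is available to type $k$ if all its slots in $D_k$ are free. We write $\overline V$ for the largest expected revenue of an online policy.

\subsection{Accept-or-Reject Scenario}
After seeing the type, the seller either assigns an available resource or turns the request away.

\subsection{BAM-Based Scenario}
Type $k$ also has attractions $v_{kj}\ge0$ for $j\in\M\cup\{0\}$, where $0$ is the outside option. After seeing the type, the seller offers a set $S$ of available resources. The customer buys $j\in S$ with probability
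\[
\phi_{kj}(S)=\frac{v_{kj}}{v_{k0}+\sum_{i\in S}v_{ki}},
\]
and $\phi_{kj}(S)=0$ for $j\notin S$. Throughout, $0/0=0$. With $a_{kj}=\phi_{kj}(\{j\})$, we have
\begin{equation}\label{eq:alone}
\phi_{kj}(S)\le a_{kj}\,\mathbf 1\{j\in S\}.
\end{equation}
If $v_{k0}=0$ and $v_{kj}=1$ for all $j\in\M$, then offering a singleton is an assignment and offering a larger set is a random assignment. The accept-or-reject scenario is therefore a special case, and we work with the BAM-based scenario from now on.

\section{Warm-up: A Single Customer}\label{sec:warm}
Fix a type and drop the index $k$. Suppose we are given target sales $Y_j\ge0$ with $\sum_jY_j\le1$, worth $W=\sum_jw_jY_j$, but may offer only resources from a random set $P$. We offer
\begin{equation}\label{eq:S}
S=\begin{cases}
\text{one element of $P$ with the largest $w_j$ (nothing if $P=\emptyset$)}, & \text{if } v_0=0,\\
\{j\in P: w_j\ge W/2\}, & \text{if } v_0>0,
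\end{cases}
\end{equation}
and earn $R(S)=\sum_jw_j\phi_j(S)$.

\begin{lemma}\label{lem:one}
Suppose that $P\subseteq\{j:a_j>0\}$ contains each resource independently, with $a_j\Pr[j\in P]=Y_j$. Then $\E[R(S)]\ge(1-1/e)W$ if $v_0=0$, and $\E[R(S)]\ge W/2$ if $v_0>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $v_0=0$. Then $a_j\in\{0,1\}$, so $\Pr[j\in P]=Y_j$ and $R(S)$ is the largest reward in $P$. For $u\ge0$, put $s(u)=\sum_{j:w_j>u}Y_j\le1$. By concavity of $1-e^{-s}$,
\begin{equation}\label{eq:tail}
\Pr[R(S)>u]=1-\prod_{j:w_j>u}(1-Y_j)\ge1-e^{-s(u)}\ge(1-1/e)\,s(u).
\end{equation}
Integrating over $u$ gives the first claim.

Let $v_0>0$, and scale the attractions so that $v_0=1$. Put $\tau=W/2$, $v(S)=\sum_{i\in S}v_i$, and $\beta=\E[1/(1+v(S))]$, the probability of no purchase. If $w_j\ge\tau$, then the event $\{j\in S\}=\{j\in P\}$ is independent of $S\setminus\{j\}$. Since $1+v(S)\le(1+v_j)(1+v(S\setminus\{j\}))$,
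\[
\E[\phi_j(S)]\ge a_j\Pr[j\in P]\;\E\Big[\frac1{1+v(S\setminus\{j\})}\Big]\ge\beta Y_j .
\]
A sale of $j$ pays $\tau+(w_j-\tau)^+$, and $\sum_jY_j(w_j-\tau)^+\ge W-\tau=\tau$. Hence
\[
\E[R(S)]\ge(1-\beta)\tau+\beta\sum_jY_j(w_j-\tau)^+\ge\tau.\qedhere
\]
\end{proof}

\section{One Policy for All Scenarios}\label{sec:policy}
We now arrange for the hypothesis of Lemma~\ref{lem:one} to hold for every type in every period.

\subsubsection*{Fluid Relaxation.}
For $F\subseteq\N$, let $\g(F)$ be the $0/1$ vector, indexed by the nonempty intervals of $\N$, that marks the maximal intervals of $F$. If $D_k\subseteq F$, then exactly one maximal interval $I$ of $F$ contains $D_k$. Removing $D_k$ leaves the others intact, so
\begin{equation}\label{eq:split}
\g(F\setminus D_k)=\g(F)+\Delta_k(I),\qquad\text{where }\Delta_k(I)=\g(I\setminus D_k)-\g(I).
\end{equation}
The relaxation has nonnegative vectors $\mathbf x_{tj}=(x_{tj}(I))_I$ and nonnegative variables $y_{kj}(I)$ for intervals $I\supseteq D_k$. Write $Y_{kj}=\sum_{I\supseteq D_k}y_{kj}(I)$ and $W_k=\sum_jw_{kj}Y_{kj}$. The constraints below range over all $t$, $j$, $k\in\K_t$, and $I\supseteq D_k$:
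\begin{align}
\LP=\max\quad&\sum_t\sum_{k\in\K_t}p_kW_k\tag{LP}\label{eq:lp}\\
\text{s.t.}\quad&y_{kj}(I)\le a_{kj}\,x_{tj}(I),\tag{Online}\label{eq:online}\\
&\sum_{i\in\M}Y_{ki}\le1,\tag{Capacity}\label{eq:cap}\\
&\mathbf x_{1j}=\g(\N),\qquad
\mathbf x_{t+1,j}=\mathbf x_{tj}+\sum_{k\in\K_t}\sum_{I\supseteq D_k}p_k\,y_{kj}(I)\,\Delta_k(I).\tag{Balance}\label{eq:bal}
\end{align}
This linear program has polynomial size.

\begin{lemma}\label{lem:lp}
$\overline V\le\LP$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Fix an online policy. Let $A_{tj}$ be the set of free slots of $j$ at the start of period $t$, and put $\mathbf x_{tj}=\E[\g(A_{tj})]$. Let $y_{kj}(I)$ be the probability, given that type $k\in\K_t$ arrives, that $I$ is a maximal interval of $A_{tj}$ and the customer buys $j$. The type is independent of $A_{tj}$, so \eqref{eq:alone} gives \eqref{eq:online}. Since $Y_{kj}$ is the probability that a type-$k$ customer buys $j$, \eqref{eq:cap} holds and the objective equals the policy's expected revenue. Taking expectations in \eqref{eq:split} gives \eqref{eq:bal}.
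\end{proof}

\subsubsection*{Algorithm Design.}
The policy keeps a \emph{virtual status} $F_{tj}\subseteq\N$, the slots of $j$ that it is still willing to sell at the start of period $t$. During the period, a resource may receive one \emph{label} $k\in\K_t$, which deletes $D_k$ from its virtual status. Call an instance \emph{elementary} if arrivals are Bernoulli and $v_{k0}=0$ for all $k$.

\begin{algorithm}[ht]
\caption{Poisson Queue Policy}\label{alg}
Solve \eqref{eq:lp} and set $F_{1j}=\N$ for all $j$. In each period $t$, do the following with fresh independent randomness.
\begin{enumerate}
\item \textbf{Proposal stage.} For each $k\in\K_t$ and each $j$ such that $F_{tj}$ has a maximal interval $I\supseteq D_k$, put $j$ in $P_k$ with probability $y_{kj}(I)/(a_{kj}x_{tj}(I))$. Form $S_k\subseteq P_k$ by \eqref{eq:S}, with $W=W_k$.
\item \textbf{Queue stage.} Draw $Q\sim\mathrm{Poisson}(1)$, or set $Q=1$ if the instance is elementary. Run $Q$ independent \emph{visits}. In a visit, type $k\in\K_t$ arrives with probability $p_k$ and chooses from $S_k$. The first visit is the real demand of period $t$, and the others are simulated. If $Q=0$, offer the real customer nothing. Label each chosen resource with the type of the first visitor who chose it.
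\item \textbf{Top-up stage.} Let $q_{kj}=p_ka_{kj}\mathbf 1\{j\in P_k\}$. Let $h_{kj}$ be the probability, given the proposals, that Stage~2 gives $j$ the label $k$; see \eqref{eq:h}. Each unlabeled $j$ independently takes label $k$ with probability $(q_{kj}-h_{kj})/(1-\sum_{k'\in\K_t}h_{k'j})$, and otherwise stays unlabeled.
\item \textbf{Update stage.} Set $F_{t+1,j}=F_{tj}\setminus D_k$ if $j$ has label $k$, and $F_{t+1,j}=F_{tj}$ if it has none.
\end{enumerate}
\end{algorithm}

The probabilities in Stage~1 are at most one by \eqref{eq:online}. Algorithm~\ref{alg} is feasible: the real customer is first in the queue, so her purchase always labels its resource with her type. Thus every slot in $F_{tj}$ is really free, and every resource in $S_k$ is available to type $k$.

The next lemma is the core of the proof. It uses \emph{Poisson splitting}: if a $\mathrm{Poisson}(1)$ number of items are sorted independently into classes, class $j$ having probability $m_j$, then the class sizes are independent Poisson variables with means $m_j$.

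\begin{lemma}\label{lem:labels}
Condition on the virtual statuses and the proposals of period $t$. Then Stage~3 is well defined, the final labels are independent across resources, and $j$ has label $k$ with probability $q_{kj}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
In one visit, resource $j$ is chosen by type $k$ with probability $m_{kj}=p_k\phi_{kj}(S_k)$, and $m_{kj}\le q_{kj}$ by \eqref{eq:alone}. Put $m_j=\sum_km_{kj}$.

Suppose that $Q$ is Poisson. By splitting, the numbers of visitors who choose the different resources are independent, with laws $\mathrm{Poisson}(m_j)$. Given the choice made in each visit, the types are independent, and a visitor who chose $j$ has type $k$ with probability $m_{kj}/m_j$. So the labels after Stage~2 are independent. In an elementary instance they are also independent, because there is one type, $|S_k|\le1$, and all resources outside $S_k$ are surely unlabeled. In the two cases,
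\begin{equation}\label{eq:h}
h_{kj}=(1-e^{-m_j})\,\frac{m_{kj}}{m_j}\qquad\text{and}\qquad h_{kj}=m_{kj},\qquad\text{respectively.}
\end{equation}
Either way $h_{kj}\le m_{kj}\le q_{kj}$. Since also $\sum_kq_{kj}\le1$, the probabilities in Stage~3 are nonnegative and sum to at most one. That stage treats each resource separately, so it preserves independence. It raises the probability of label $k$ from $h_{kj}$ to $q_{kj}$.
\end{proof}

\begin{proposition}\label{prop:inv}
For each $t$, the sets $F_{t1},\dots,F_{tM}$ are independent and $\E[\g(F_{tj})]=\mathbf x_{tj}$. Moreover, for each $k\in\K_t$, the set $P_k$ satisfies the hypothesis of Lemma~\ref{lem:one} with targets $Y_{kj}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
The first statement holds for $t=1$. Assume it for $t$, and let $H_j$ consist of $F_{tj}$ together with $\{k\in\K_t:j\in P_k\}$. The $H_j$ are independent, and for $I\supseteq D_k$, Stage~1 gives
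\begin{equation}\label{eq:prop}
a_{kj}\Pr[I\text{ is a maximal interval of }F_{tj}\text{ and }j\in P_k]=y_{kj}(I).
\end{equation}
Summing over $I$ yields $a_{kj}\Pr[j\in P_k]=Y_{kj}$. Resources with $a_{kj}=0$ never enter $P_k$, and \eqref{eq:cap} holds. This proves the second statement for $t$.

By Lemma~\ref{lem:labels}, given $H_1,\dots,H_M$, the labels are independent and the law of the label of $j$ depends only on $H_j$. Hence the pairs ($H_j$, label of $j$) are independent, and so are the sets $F_{t+1,j}$. By the same lemma and \eqref{eq:prop}, the probability that $I\supseteq D_k$ is a maximal interval of $F_{tj}$ and $j$ has label $k$ equals $p_ky_{kj}(I)$. Taking expectations in \eqref{eq:split} and comparing with \eqref{eq:bal} gives $\E[\g(F_{t+1,j})]=\mathbf x_{t+1,j}$.
\end{proof}

\subsubsection*{Performance Analysis.}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} has a polynomial-time implementation that earns at least $\alpha\overline V$ in expectation, where
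\begin{itemize}
\item[(i)] $\alpha=1-1/e$ in the accept-or-reject scenario under Bernoulli arrivals;
\item[(ii)] $\alpha=(1-1/e)^2$ in the accept-or-reject scenario under general arrivals;
\item[(iii)] $\alpha=0.316$ in the BAM-based scenario under Bernoulli or general arrivals.
\end{itemize}
Parts (i) and (ii) also hold for BAM-based instances with $v_{k0}=0$ for all $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The queue length, the real type, and the proposals of a period are independent. Writing $R_k(S)=\sum_jw_{kj}\phi_{kj}(S)$, the expected revenue is therefore
\[
\Pr[Q\ge1]\,\sum_t\sum_{k\in\K_t}p_k\,\E[R_k(S_k)].
\]
By Proposition~\ref{prop:inv} and Lemma~\ref{lem:one}, the double sum is at least $\LP/2$, and at least $(1-1/e)\LP$ if every $v_{k0}$ is zero. The factor $\Pr[Q\ge1]$ is $1$ for elementary instances and $1-1/e$ otherwise. Since $(1-1/e)/2>0.316$, Lemma~\ref{lem:lp} gives all three ratios.

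The policy solves one linear program of polynomial size and simulates fewer than one visit per period on average. The appendix records the routine truncation and rounding that make the running time polynomial in the worst case.
\end{proof}

\begin{remark}\label{rem:half}
The ratio $1/2$ of \citet{ZLH} for Bernoulli arrivals is not needed above, but it follows by substituting the one-dimensional coupling of \citet{HW} for Stage~2. Drop the index $k$ and always offer $S$. Put $m_j=p\,\phi_j(S)$ and $h_j=m_j/(1-\sum_{i<j}m_i)$. If the real customer buys $j^*$, label $j^*$, and label each $j>j^*$ independently with probability $h_j$. If there is no purchase, label nothing. The purchase has the law of the first success among independent trials with probabilities $h_1,\dots,h_M$, so the labels have the law of these trials. Also $h_j\le q_j$, because for $j\in S$,
\[
1-\sum_{i<j}m_i\ \ge\ 1-\sum_{i\ne j}\phi_i(S)\ =\ \frac{\phi_j(S)}{a_j}.
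\]
Thus Lemma~\ref{lem:labels} and Proposition~\ref{prop:inv} still hold, and the factor $\Pr[Q\ge1]$ disappears.
\end{remark}

\section{Conclusion}
The guarantees of \citet{HW} follow from a single-customer inequality and Poisson splitting, applied to one flow relaxation. Two questions remain. First, can the factor $1-1/e$ lost to the empty queue be avoided under general arrivals? Second, the relaxation and the queue use the choice model only through \eqref{eq:alone}. Which other choice models admit an analogue of Lemma~\ref{lem:one}, perhaps after the relaxation is strengthened?

\appendix
\section{Finite Precision}
Let the input be rational, of size $n$. We check that truncating and rounding do not affect the ratios in Theorem~\ref{thm:main}.

First, the analysis has slack. By the AM--GM inequality and concavity, the constant $1-1/e$ in \eqref{eq:tail} can be replaced by $1-(1-1/M)^M\ge1-1/e+1/(4eM)$. Also $(1-1/e)/2>0.316+10^{-5}$. In every case, then, the exact policy earns at least $(\alpha+10^{-5}/M)\overline V$.

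Next, cap $Q$ at an integer $b$. Round every sampling probability down, with error at most $2^{-b}$, and do nothing with the leftover probability. This takes time polynomial in $n$ and $b$, because the denominator in Stage~3 is either rational or equal to $e^{-m_j}\ge1/e$. Feasibility is unaffected. Since $\Pr[Q>b]\le2^{-b}\,\E[2^Q]=e\,2^{-b}$, the exact and rounded runs can be coupled to agree except with probability $\mathrm{poly}(n,b)\,2^{-b}$.

A run earns at most $T\max_{k,j}w_{kj}$. On the other hand, $\overline V$ is either zero or at least some positive product $p_ka_{kj}w_{kj}\ge2^{-\mathrm{poly}(n)}$. A value of $b$ polynomial in $n$ therefore makes the loss smaller than the slack.

\end{document}
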